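\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{The family tree of a general decomposable critical branching process
without second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Galton-Watson process with finitely many types, whose mean matrix is finite
and has Perron root 1, is conditioned to survive until a distant moment $n$.
The classes of types may be ordered arbitrarily and may be periodic or
subcritical. Assuming first moments only, we couple the family tree of the
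survivors with a Markov branching process on the critical classes. If the
reproduction laws within the classes are regularly varying, we find the
survival probability, the joint limit of the tree on its macroscopic and
microscopic time scales, and the birth moment and class of the most recent
common ancestor. We also prove that regular variation is necessary for the
shape of the tree to converge.
\end{abstract}

\section{Introduction and main results}

Let $\mathbf{Z}(n)=(Z_1(n),...,Z_N(n))$ be a Galton-Watson process with $N$
types which starts from one particle of type 1, and let $\PP_n$ denote
probability conditioned on $\mathbf{Z}(n)\neq\mathbf{0}$. The particles of
generation $n$ and their ancestors form the family tree, or reduced tree. We
write $Z_i(m,n)$ for the number of type $i$ particles in generation $m$ of this
tree. The last generation $m<n$ in which the tree has only one particle is
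denoted by $\beta_n$. This particle is the most recent common ancestor (MRCA).

Reduced trees with one type were described in \cite{Zub}, \cite{FS},
\cite{Yak}, \cite{DL} and \cite{LS}. For decomposable critical processes, the
survival probability and the population size were studied under second moment
conditions in \cite{FN}, \cite{FN2}, \cite{Og}, \cite{Po} and \cite{Su}, and
for two types with infinite variance in \cite{Z82} and \cite{VS}. The results
closest to ours are the following two. Vatutin \cite{V} found the macroscopic
and microscopic limits of the family tree for a chain $1\to2\to\dots\to N$ of
critical types with all second moments finite. Smadi and Vatutin \cite{SV}
allowed regularly varying reproduction laws with infinite variance when $N=2$,
and found three regimes, each requiring its own assumption on the ratio of two
survival probabilities.

Here we allow any number of types and any structure of the mean matrix, and we
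need neither second moments nor an assumption selecting a regime. Our method is
a coupling which locates the branch points of the tree up to an error growing
arbitrarily slowly. The limit theorems on all time scales then follow together.

Let $\eta_{ij}$ be the number of type $j$ children of a type $i$ particle, and
put
\[
h_i(\mathbf{s})=\EE\prod_js_j^{\eta_{ij}},\quad m_{ij}=\EE\eta_{ij},\quad
\mathbf{M}=(m_{ij}),\quad
q_i(n)=\PP(\mathbf{Z}(n)\neq\mathbf{0}\,|\,\mathbf{Z}(0)=\mathbf{e}_i).
\]

\textbf{Hypothesis M.} All $m_{ij}$ are finite, $\mathbf{M}$ has Perron root 1,
every type is accessible from type 1, and $q_i(n)\to0$ for every $i$.

\smallskip
The last requirement only excludes final classes, in which every particle has
exactly one child of its own class.

A communicating class $C$ of types is \emph{critical} if the block
$\mathbf{M}_{CC}$ has Perron root~1. Let $\cK$ be the set of critical classes
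and $K$ their union. The remaining types form the set $S$ and are called
\emph{subcritical}. For $C\in\cK$ let $(u_i)_{i\in C}$ and $(v_i)_{i\in C}$ be
the positive right and left eigenvectors of $\mathbf{M}_{CC}$ with $\max u_i=1$
and $\sum u_iv_i=1$. Extend the right eigenvector by zeros to a vector
$\mathbf{u}^C$, and set
\[
Q_C(n)=\sum_{i\in C}v_iq_i(n),\qquad
\psi_C(t)=t-\sum_{i\in C}v_i\big(1-h_i(\mathbf{1}-t\mathbf{u}^C)\big),\quad
0\le t\le1.
\]
For $C,D\in\cK$ put $w_{jD}=u^D_j$ if $j\in K$, and
\[
w_{jD}=\big((\mathbf{I}-\mathbf{M}_{SS})^{-1}\mathbf{M}_{SK}\mathbf{u}^D\big)_j
\ \text{ if }j\in S,\qquad
a_{CD}=\sum_{i\in C}\sum_{j\notin C}v_im_{ij}w_{jD}.
\]
We write $C\to D$ if $a_{CD}>0$. This directed graph has no loops or cycles. In
the model of \cite{V} one has $Q_i=q_i$, $a_{ij}=m_{ij}$ for $j>i$, and
$\psi_i(t)=\EE(1-t)^{\eta_{ii}}-1+t$.

Call a particle of the reduced tree a \emph{node} if the number of its children
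in the tree differs from one, or if it is critical and its only child is of
another class. Cutting the edges from the nodes to their children splits the
tree into paths, called \emph{segments}. A segment consists of subcritical
particles followed by particles of one critical class, and either part may be
empty. The \emph{class} and the \emph{end time} of a segment are the class and
the generation of its last particle. A segment is \emph{born} at the end time
of its parent, and the root segment is born at time 0.

The segments form a tree $\cS_n$, the \emph{skeleton}, which we always consider
under $\PP_n$. We order siblings at random and label the segments in the usual
way by finite words $\sigma$ of positive integers. Let $\cU_k$ be the set of
words of length at most $k$ with letters at most $k$.

Let $\cX$ be the labelled tree of a continuous-time branching process whose
types are classes. We say that $\cS_n$ and $\cX$ \emph{$\omega$-agree at
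$\sigma$} if either $\sigma$ is in neither tree, or it is in both and the
following holds: its two classes coincide, its two end times differ by at most
$\omega$, and the segment $\sigma$ has at most $\omega$ subcritical particles.

Define a Markov branching process $\cX_n$ on $[0,n]$ as follows. Its root has
class $D\in\cK$ with probability proportional to $w_{1D}Q_D(n)$. At time $m$,
with $r=\lceil n-m\rceil$, a class $C$ particle is replaced
\begin{equation}\label{rates}
\begin{aligned}
&\text{by $k\ge2$ particles of class $C$ at rate }
Q_C^{k-1}(r)\,|\psi_C^{(k)}(Q_C(r))|/k!,\\
&\text{by one particle of class $D$ at rate }a_{CD}Q_D(r)/Q_C(r).
\end{aligned}
\end{equation}
The rates are zero for the finitely many $r$ with $\max_CQ_C(r)\ge1$, and
particles reaching time $n$ end there without children. The first line of
(\ref{rates}) has the form known for reduced L\'evy trees \cite{DL}.

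\begin{theorem}\label{T_gen}
Assume Hypothesis M, fix $k$, and let $\omega_n\to\infty$. Then $\cS_n$ and
$\cX_n$ can be coupled so that, with probability tending to one, they
$\omega_n$-agree at all labels of $\cU_k$.
\end{theorem}

To make the rates explicit we impose on each class the condition used for
indecomposable processes in \cite{Sl}, \cite{V77} and \cite{GH}, but we also
admit the index 1.

\smallskip
\textbf{Hypothesis R.} Each $\psi_C$, $C\in\cK$, is regularly varying at zero
with an index $1+\alpha_C\in[1,2]$, and at least one $\alpha_C$ is positive.

\smallskip
With $1/0=\min\varnothing=\infty$, define recursively
\begin{equation}\label{rho}
\rho_C=\min\Big\{\frac1{\alpha_C},\ \min_{D:\,C\to D}\frac{\rho_D}{1+\alpha_C}
\Big\},\qquad \cK_0=\{C\in\cK:\rho_C<\infty\}.
\end{equation}
For $C\in\cK_0$ put $\gamma_C=\alpha_C\rho_C\in[0,1]$. For large $n$ let
$x_C=x_C(n)\in(0,1)$ be the unique solution of the triangular system
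\begin{equation}\label{system}
\psi_C(x_C)=\frac{\rho_C}{n}\,x_C+\sum_{D\in\cK_0}a_{CD}x_D,\qquad C\in\cK_0.
\end{equation}

\begin{theorem}\label{T_surv}
Assume Hypotheses M and R. If $C\in\cK_0$, then $Q_C(n)\sim x_C(n)$, and this
sequence is regularly varying with index $-\rho_C$. If $C\in\cK\setminus\cK_0$,
then $Q_C(n)=O(n^{-p})$ for every $p$. Moreover,
\[
\PP(\mathbf{Z}(n)\neq\mathbf{0})\sim\sum_{D\in\cK_0}w_{1D}x_D(n).
\]
\end{theorem}

For $C\ne D$ in $\cK_0$ define $\tau_C=\tau_C(n)$ and the probabilities
$p_{CC}(n)$, $p_{CD}(n)$ by
\begin{gather*}
\frac1{\tau_C}=\alpha_C\frac{\psi_C(x_C)}{x_C}
+\sum_{D\in\cK_0}a_{CD}\frac{x_D}{x_C},\\
p_{CC}(n)=\tau_C\,\alpha_C\frac{\psi_C(x_C)}{x_C},\qquad
p_{CD}(n)=\tau_C\,a_{CD}\frac{x_D}{x_C}.
\end{gather*}
We shall see that $\tau_C(n)$ is regularly varying with index $\gamma_C$. Let
$p_{0D}(n)$, $D\in\cK_0$, be probabilities proportional to $w_{1D}x_D(n)$. We
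also need the offspring laws of \cite{Yak} and \cite{LS}:
\[
f_\alpha(s)=\sum_{k\ge2}f_{\alpha,k}s^k
=\frac{(1-s)^{1+\alpha}-1+(1+\alpha)s}{\alpha},\qquad
f_0(s)=s+(1-s)\log(1-s).
\]

Let $\cY_n$ be the following Markov branching process on $[0,n]$. The root has
class $D$ with probability $p_{0D}(n)$. At time $m$ a class $C$ particle dies
at rate
\[
\tau_C^{-1}(n)\,(1-m/n)^{-\gamma_C}.
\]
With probability $p_{CD}(n)$ it leaves one child of class $D\neq C$. With
probability $p_{CC}(n)$ it leaves children of class $C$, whose number has
generating function $f_{\alpha_C}$.

\begin{theorem}\label{T_main}
Assume Hypotheses M and R, and let $\omega_n\to\infty$. Then $\cS_n$ and
$\cY_n$ can be coupled so that, for all $k$ and $\varepsilon>0$, with
probability tending to one they $\omega_n$-agree at all labels of $\cU_k$ and
at all labels born before $(1-\varepsilon)n$ in either tree.
\end{theorem}

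In the next two theorems $n\to\infty$ along a sequence on which
\begin{equation}\label{L}
p_{0D}(n)\to p_{0D},\qquad p_{CD}(n)\to p_{CD},\qquad C,D\in\cK_0.
\end{equation}
Every sequence has such a subsequence. By (\ref{system}), no subsequence is
needed if $\psi_C(t)\sim b_Ct^{1+\alpha_C}$ with $b_C>0$ for all $C$. Nor is
one needed if type 1 is critical and each finite minimum in (\ref{rho}) is
attained by a single term.

Let $\cG$ be the Galton-Watson tree with the reproduction rule of $\cY_n$ and
the limiting probabilities (\ref{L}). Let $C_\sigma$ be the class of its vertex
$\sigma$. We write $\mathbf{Z}^*(m,n)$ for the vector of the sums
$\sum_{i\in C}Z_i(m,n)$, where $C$ runs over all classes, critical or not.

The macroscopic limit $\mathbf{R}(t)$, $0\le t<1$, counts by class the vertices
$\sigma\in\cG$ such that $\gamma_{C_\sigma}>t$, while
$\gamma_{C_{\sigma'}}\le t$ for all proper ancestors $\sigma'$ of $\sigma$.

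\begin{theorem}\label{T_macro}
Assume Hypotheses M and R and (\ref{L}). Let $g_n=n^{o(1)}$ tend to infinity so
that $n^{\gamma_C}g_n/\tau_C(n)\to\infty$ for all $C\in\cK_0$. Then, under
$\PP_n$,

1) $\{\mathbf{Z}^*(n^tg_n,n),0\le t<1\}$ converges to
$\{\mathbf{R}(t),0\le t<1\}$ in the sense of finite-dimensional distributions;

2) the convergence holds in the Skorokhod topology on each interval
$[\gamma,\gamma')$ between consecutive points of the set
$\{0,1\}\cup\{\gamma_C:C\in\cK_0\}$.
\end{theorem}

For the microscopic limits, attach independent standard exponential variables
$E_\sigma$ to the labels. Given $\nu=(\nu_C)\in[0,\infty]^{\cK_0}$, let the
vertex $\sigma\in\cG$ live for the time $E_\sigma/\nu_{C_\sigma}$. Let
$\mathbf{U}_\nu(y)$ be the right-continuous process counting by class the
vertices alive at time $y$. Thus $\nu_C=0$ makes a class immortal, and
$\nu_C=\infty$ makes it instantaneous.

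\begin{theorem}\label{T_micro}
Assume Hypotheses M and R and (\ref{L}). Let $\Lambda_n\to\infty$ and
$\Lambda_n/\tau_C(n)\to\nu_C$ for all $C\in\cK_0$. Let $l_n\to0$ so slowly that
$l_n\Lambda_n\to\infty$, and that $l_n\Lambda_n/\tau_C(n)\to\infty$ whenever
$\nu_C=\infty$. Then, under $\PP_n$, the finite-dimensional distributions of
$\mathbf{Z}^*((y+l_n)\Lambda_n,n)$ converge to those of

1) $\mathbf{U}_\nu(y)$, $0\le y<\infty$, if $\Lambda_n=o(n)$;

2) $\mathbf{U}_\nu(-\log(1-y))$, $0\le y<1$, if $\Lambda_n=n$.

\noindent This holds jointly for finitely many scales $\Lambda_n$ and jointly
with Theorem \ref{T_macro}, all limits being built from the same $\cG$ and
$E_\sigma$. If $S=\varnothing$, and $p_{CD}=0$ whenever
$0<\nu_C<\infty=\nu_D$, the convergence holds in the Skorokhod topology.
\end{theorem}

The two extra conditions rule out visits of vanishing duration to a class at
positive times. They are satisfied in \cite{V}. Now let $\zeta_n$ be the class
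of the MRCA.

\begin{theorem}\label{T_mrca}
Assume Hypotheses M and R. Let $C_1,...,C_J$ be the path of the Markov chain
which starts at $D$ with probability $p_{0D}(n)$, moves from $C$ to $D\ne C$
with probability $p_{CD}(n)$, and stops at $C$ with probability $p_{CC}(n)$.
Let $E_1,E_2,...$ be standard exponential variables, independent of each other
and of the chain. There are couplings with the reduced tree under $\PP_n$ such
that $\zeta_n=C_J$ with probability tending to one and
\[
\frac{-n\log(1-\beta_n/n)}{\tau_{C_1}(n)E_1+\dots+\tau_{C_J}(n)E_J}\to1
\quad\text{in probability.}
\]
\end{theorem}

\textbf{Remark 1.} Suppose that $\EE\eta_{ij}^2<\infty$ whenever $i$ and $j$
are in the same critical class, so that $\psi_C(t)\sim b_Ct^2$. Let $d_C$ be
the number of classes in the longest path starting at $C$. Then (\ref{rho}) and
(\ref{system}) give $\gamma_C=\rho_C=2^{1-d_C}$ and
$x_C(n)\sim c_Cn^{-\gamma_C}$. If $d_C=1$, then $c_C=1/b_C$, $\tau_C=n$ and
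$p_{CC}=1$. If $d_C\geq2$, then, with $D$ ranging over the classes having
$d_D=d_C-1$,
\[
b_Cc_C^2=\sum_Da_{CD}c_D,\quad \tau_C\sim\frac{n^{\gamma_C}}{2b_Cc_C},\quad
p_{CC}=\frac12,\quad p_{CD}=\frac{a_{CD}c_D}{2b_Cc_C^2}.
\]
For a chain of single types this yields Theorems 1--4 of \cite{V}. Remark 4 of
\cite{V} indicates, without proof, an extension to chains of critical classes.

\smallskip
\textbf{Remark 2.} Consider the chain of \cite{V}, that is, $m_{ii}=1$,
$m_{i,i+1}>0$ and $m_{ij}=0$ for $j<i$, but with arbitrary $\alpha_i\in(0,1]$.
The $\rho_i$ strictly increase, so $p_{ij}=0$ for $j>i+1$. If $\gamma_i<1$,
then $p_{i,i+1}=1/(1+\alpha_i)$ by (\ref{pCC}) below. The generating function
$\phi$ of the number of lines entering type $i+1$ from one type $i$ vertex then
solves $(1+\alpha_i)\phi=\alpha_if_{\alpha_i}(\phi)+s$, which is
$(1-\phi)^{1+\alpha_i}=1-s$. Hence $\mathbf{R}(t)$ consists of the single type
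$j=\min\{i:\gamma_i>t\}$, and
\[
\EE s^{R_j(t)}=1-(1-s)^{1/((1+\alpha_1)\cdots(1+\alpha_{j-1}))}.
\]
In particular, Theorem \ref{T_macro} needs no subsequence here. If
$\gamma_1,...,\gamma_i<1$, then
\[
\PP_n(\zeta_n=i)\to\frac{\alpha_i}{(1+\alpha_1)\cdots(1+\alpha_i)}.
\]

Two effects occur which are absent from \cite{V} and \cite{SV}. First, the time
scales need not increase along the chain. For
$(\alpha_1,\alpha_2,\alpha_3)=(1,\frac13,1)$ we get
$(\gamma_1,\gamma_2,\gamma_3)=(\frac38,\frac14,1)$. Type 2 never appears in
$\mathbf{R}$, yet it is the type of the MRCA with limiting probability $1/8$.
Second, the ancestors need not be confined to two types at a time. If
$\psi_i(t)\sim b_it^{1+1/i}$, then $\rho_i=i$, all $\tau_i$ are of order $n$,
and all $p_{ii}$ and $p_{i,i+1}$ are positive. So all $N$ types are present in
generation $[n/2]$ of the reduced tree with positive limiting probability.

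\smallskip
Our last theorem shows that regular variation cannot be dropped. Converse
results for other characteristics of single-type processes are in \cite{Sl72}
and \cite{Zub}.

\begin{theorem}\label{T_conv}
Assume Hypothesis M, let type 1 belong to $C\in\cK$, and let $\chi_n$ be the
number of children of the root of $\cS_n$.

1) If $\psi_C$ is regularly varying with index $1+\alpha\in[1,2]$, then
\[
\PP_n(\chi_n=k)=f_{\alpha,k}\,\PP_n(\chi_n\ge2)+o(1),\qquad k\ge2.
\]

2) If $\PP_n(\chi_n\ge2)\to\pi$ and $\PP_n(\chi_n=2)\to\pi_2$ as $n\to\infty$,
then $\psi_C$ is regularly varying. Its index is $2\pi_2/\pi$ if $\pi>0$, and
$1$ if $\pi=0$.
\end{theorem}

\textbf{Remark 3.} Call the skeleton with its classes but without its times the
\emph{shape}. If the shape converges in law on every $\cU_k$ for every critical
initial type, then all $\psi_C$ are regularly varying. Under Hypothesis R with
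$\cK_0=\cK$, Theorem \ref{T_main} shows that such convergence is equivalent to
convergence of the $p_{CD}(n)$. In particular, take the chain of \cite{V} with
finite means only. Its shape converges, for every initial type, to the tree
found in \cite{V} if and only if every $\psi_i$ is regularly varying with index
2, that is, every $\eta_{ii}$ is in the domain of attraction of the normal law.

\smallskip
\textbf{Remark 4.} We do not treat infinite means, or the last $o(n)$
generations, which are studied for two types in \cite{SV}. If all $\alpha_C$
vanish, Theorems \ref{T_gen} and \ref{T_conv} apply, but we do not obtain
explicit time scales. For one type these are given in \cite{LS} under an
additional condition on the slowly varying factor. By Theorem \ref{T_conv}, the
offspring law $f_0$ arises without that condition.

\smallskip
Section \ref{Sec2} studies survival probabilities and proves Theorem
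\ref{T_surv}. Section \ref{Sec3} concerns $\cY_n$ and $\mathbf{U}_\nu$. We
couple a single segment in Section \ref{Sec4} and prove Theorems \ref{T_gen}
and \ref{T_main} in Section \ref{Sec5}. Theorems \ref{T_macro} and
\ref{T_micro} are deduced in Section \ref{Sec6}, and the last two theorems in
Section \ref{Sec7}.

\section{Auxiliary results\label{Sec2}}

Hypothesis M is assumed throughout. We omit the subscript $C$ when a critical
class is fixed, and we abbreviate ``with probability tending to one'' to w.h.p.
We use the uniform convergence, representation and inversion theorems for
regular variation, and Potter's bounds; see \cite[Sections 1.3, 1.5, 1.9]{BGT}.

Mark the children of a type $i$ particle independently, a type $j$ child with
probability $y_j$, and let $\xi_i(\mathbf{y})$ be the number of marks. Then
$q_i(r+1)=\PP(\xi_i(\mathbf{q}(r))\ge1)$. The variable $\xi_i(\mathbf{y})$ is
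stochastically increasing in $\mathbf{y}$. Retaining each mark with probability
$\lambda\in[0,1]$ shows that
\begin{equation}\label{thin}
\lambda^k\,\PP(\xi_i(\mathbf{y})\ge k)\le\PP(\xi_i(\lambda\mathbf{y})\ge k)
\le\PP(\xi_i(\mathbf{y})\ge k).
\end{equation}
The mean number of marked type $j$ children having a marked sibling is at most
$y_j\EE[\eta_{ij}\min(1,\sum_l\eta_{il}y_l)]$. By dominated convergence, as
$\mathbf{y}\to\mathbf{0}$,
\begin{align}
\PP(\xi_i(\mathbf{y})=1,\text{ a type $j$ child is marked})
&=(1+o(1))m_{ij}y_j,\label{one}\\
\PP(\xi_i(\mathbf{y})\ge2,\text{ a type $j$ child is marked})
&=o(1)\,m_{ij}y_j.\label{two}
\end{align}
Fix $C\in\cK$ and put, for $k\ge2$,
\begin{gather*}
P_k(t)=\sum_{i\in C}v_i\PP(\xi_i(t\mathbf{u}^C)=k),\qquad
B_k(t)=\sum_{l\ge k}P_l(t),\\
G(t)=\psi(t)/t,\qquad A(t)=B_2(t)/\psi(t).
\end{gather*}

\begin{lemma}\label{L_psi}
For $0<t<1$ we have $P_k(t)=t^k|\psi^{(k)}(t)|/k!$,
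$B_2(t)\ge t^2B_2(1)>0$, and
\begin{equation}\label{ident}
t\psi'/\psi=1+A,\qquad 0<A\le1,\qquad tB_k'=kP_k.
\end{equation}
The function $G$ strictly increases and $G(0+)=0$. Replacing $t$ by $(1+o(1))t$
multiplies each of $\psi,G,A,B_k$ by $1+o(1)$. If $\psi$ is regularly varying
with index $1+\alpha$, then, as $t\downarrow0$,
\begin{equation}\label{coef}
A(t)\to\alpha,\qquad P_k(t)/\psi(t)\to\alpha f_{\alpha,k}.
\end{equation}
\end{lemma}

\textbf{Proof.} Since
$\EE s^{\xi_i(t\mathbf{u}^C)}=h_i(\mathbf{1}-(1-s)t\mathbf{u}^C)$,
\begin{equation}\label{series}
\psi((1-s)t)=\psi(t)-st\psi'(t)+\sum_{k\ge2}P_k(t)s^k,\qquad0\le s\le1.
\end{equation}
Thus $P_k=(-t)^k\psi^{(k)}/k!$, and $s=1$ gives $B_2=t\psi'-\psi$.
Differentiating, we get $tB_2'=2P_2$ and $tP_k'=kP_k-(k+1)P_{k+1}$, whence
$tB_k'=kP_k$. As $\sum v_i\EE\xi_i(t\mathbf{u}^C)=t$, we also have
\begin{equation}\label{psiplus}
\psi(t)=\sum_{i\in C}v_i\EE(\xi_i(t\mathbf{u}^C)-1)^+\ge B_2(t).
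\end{equation}
If $B_2(1)=0$, no class $C$ particle has two children in $C$. Since
$\mathbf{M}_{CC}$ is irreducible with Perron root 1, each then has exactly one,
which contradicts $q_i(n)\to0$. So $B_2(t)\ge t^2B_2(1)>0$ by (\ref{thin}), and
(\ref{ident}) is proved.

The next two assertions follow from (\ref{ident}), (\ref{one}) and
(\ref{thin}). Finally, divide (\ref{series}) by $\psi(t)$. The resulting power
series has coefficients bounded by 2, and under regular variation it tends to
$(1-s)^{1+\alpha}$ on $[0,1)$. Hence its coefficients converge, which is
(\ref{coef}). \hfill$\square$

\begin{lemma}\label{L_crit}
For $i\in C\in\cK$ we have $q_i(r)\sim u_iQ_C(r)$ and $Q_C(r+1)\sim Q_C(r)$.
\end{lemma}

\textbf{Proof.} The $q_i(r)$, $i\in C$, are positive and nonincreasing. By
(\ref{one}),
\[
q_i(r)\ge q_i(r+1)\ge(1+o(1))\sum_{j\in C}m_{ij}q_j(r).
\]
Summing with the weights $v_i$ gives the second claim. Any limit point
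$\mathbf{y}$ of $(q_i(r)/Q(r))_{i\in C}$ satisfies
$\mathbf{y}\ge\mathbf{M}_{CC}\mathbf{y}$ and $\sum v_iy_i=1$. The two sides of
this inequality have the same $v$-weighted sum, so they are equal. Hence
$y_i=u_i$. \hfill$\square$

\smallskip
Put $\bar q_j(r)=\sum_{D\in\cK}w_{jD}Q_D(r)$, and choose $\theta\in(0,1)$ with
$\mathbf{M}_{SS}^l=O(\theta^l)$.

\begin{lemma}\label{L_sub}
Let the process start from a type $j\in S$. If $\bar q_j\equiv0$, then
$q_j(r)=O(\theta^r)$. Otherwise $q_j(r)\sim\bar q_j(r)$ and, for $D\in\cK$,
\[
\lim_{L\to\infty}\limsup_{r\to\infty}
\big|\PP_r(\mathcal{E}_{L,D})-w_{jD}Q_D(r)/\bar q_j(r)\big|=0.
\]
Here $\mathcal{E}_{L,D}$ is the event that the reduced tree begins with at most
$L$ subcritical particles, each having one child, followed by a particle of
class $D$.
\end{lemma}

\textbf{Proof.} The particles without critical proper ancestors form a tree
$\mathcal{N}$ of finite mean size. For $i\in K$ the mean number of its type $i$
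particles in generation $l$ is
$\mu_l(i)=(\mathbf{M}_{SS}^{l-1}\mathbf{M}_{SK})_{ji}=O(\theta^l)$, and
$\sum_l\sum_{i\in D}\mu_l(i)u_i=w_{jD}$. By Lemma~\ref{L_crit}, the ratio
$q_i(r-l)/q_i(r)$ tends to 1 for fixed $l$ and is $O(\theta^{-l/2})$ uniformly
in $r\ge l$. In particular $\theta^r=o(q_i(r))$. The union bound and dominated
convergence give
\[
q_j(r)\le\sum_{l\le r}\sum_{i\in K}\mu_l(i)q_i(r-l)+O(\theta^r)
=(1+o(1))\bar q_j(r)+O(\theta^r).
\]

Given $\mathcal{N}$, its critical particles have descendants in generation $r$
independently, with probabilities tending to zero. Consider the event that
$\mathcal{N}$ has height less than $r$, that exactly one of these particles has
such descendants, and that this particle has type $i$ and generation $l$. By
Fatou's lemma its probability is at least $(\mu_l(i)+o(1))q_i(r)$. So, for
every $\delta>0$, all large $L$ and then all large $r$,
\[
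q_j(r)\,\PP_r(\mathcal{E}_{L,D})\ge(1-\delta)w_{jD}Q_D(r).
\]
The events $\mathcal{E}_{L,D}$ are disjoint for different $D$, so the two
bounds prove the lemma. \hfill$\square$

\smallskip
For the fixed class $C$ set
\[
I(r)=\sum_Da_{CD}Q_D(r),\quad b(r)=\frac{B_2(Q(r))}{Q(r)},\quad
\kappa(r)=b(r)+\frac{I(r)}{Q(r)},\quad z(r)=-\log Q(r).
\]
Thus $\kappa(r)$ is the sum of the rates (\ref{rates}). When their argument is
omitted, $\psi,G,A,P_k,B_k$ are evaluated at $Q(r)$; for instance, $b=AG$. We
write $\Delta z=z(r+1)-z(r)$, and similarly for other sequences.

\begin{lemma}\label{L_rec}
As $r\to\infty$, we have $\theta^r=o(B_2)$ and
\begin{gather}
\Delta Q=-(1+o(1))\psi+(1+o(1))I,\label{rec}\\
I/Q\le(1+o(1))G,\qquad 0\le A\,\Delta z=b-AI/Q+o(b).\label{dz}
\end{gather}
Moreover, $\kappa(r)\to0$ and $\sum_r\kappa(r)=\infty$.
\end{lemma}

\textbf{Proof.} The first claim holds because $B_2\ge Q^2B_2(1)$ and
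$Q(r+1)\sim Q(r)$. Let $\mathbf{q}^C$ be $\mathbf{q}(r)$ with the coordinates
outside $C$ replaced by zeros. Separating the cases where a class $C$ child is
or is not marked, and using (\ref{one}) and (\ref{two}), we obtain
\[
Q(r+1)=Q(r)-\sum_{i\in C}v_i\EE(\xi_i(\mathbf{q}^C)-1)^+
+(1+o(1))\sum_{i\in C}\sum_{j\notin C}v_im_{ij}q_j(r).
\]
By Lemma \ref{L_crit}, monotonicity and (\ref{psiplus}), the first sum lies
between two values $\psi((1\pm o(1))Q)$, so it is $(1+o(1))\psi$. By Lemmas
\ref{L_crit} and \ref{L_sub}, the double sum is $(1+o(1))I+O(\theta^r)$. This
proves (\ref{rec}).

Since $\Delta Q\le0$ and $\Delta z=-(1+o(1))\Delta Q/Q$, (\ref{dz}) follows,
and $\kappa\le(2+o(1))G\to0$. Finally, $\Delta z\to0$, so (\ref{ident}) gives
\[
-\Delta\log G=(1+o(1))A\,\Delta z\le(1+o(1))b.
\]
As $G\to0$, the series $\sum b(r)$ diverges. \hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{T_surv}.} We argue by induction along the graph
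of classes. Suppose the claims hold for all $D$ with $C\to D$, and put
$V(n)=\sum_{D\in\cK_0}a_{CD}x_D(n)$. Either $V$ is regularly varying with
index $-\rho^*$, where $\rho^*=\min_{C\to D}\rho_D$, or $V\equiv0$ and
$\rho^*=\infty$. Further, $I(n)$ is the sum of $(1+o(1))V(n)$ and a nonnegative
term which is $O(n^{-p})$ for every $p$.

If $\rho=\infty$, then $\alpha=0$ and $V\equiv0$. Fix $p>0$. For large $n$ with
$Q(n)\ge n^{-p}$ we have $G(Q)\ge G(n^{-p})\ge n^{-1/2}$ and $I/Q=o(1/n)$. By
(\ref{rec}), $n^pQ(n)$ decreases at such a step. Since $Q$ is nonincreasing,
$n^pQ(n)$ is bounded.

Now let $\rho<\infty$. Equation (\ref{system}) reads
\begin{equation}\label{eqx}
\frac{\rho}{nG(x)}+\frac{V(n)}{\psi(x)}=1.
\end{equation}
The left-hand side strictly decreases in $x$ from $+\infty$, and it tends to
zero as $n\to\infty$ for fixed $x$. So for large $n$ there is a unique root
$x(n)$, and $x(n)\to0$. Put
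\[
\vartheta_n=V(n)/\psi(x(n)),\qquad x'(n)=G^{-1}(\rho/n),\qquad
x''(n)=\psi^{-1}(V(n)).
\]
Then $x\ge\max(x',x'')$, and the two terms in (\ref{eqx}) are $G(x')/G(x)$ and
$\psi(x'')/\psi(x)$.

We first check that $x$ is regularly varying with index $-\rho$. If $\alpha=0$,
then $G(x''(n))$ is slowly varying, so $nG(x)\to\infty$, $\vartheta_n\to1$ and
$x\sim x''$. If $\alpha>0$, then $x'$ has index $-1/\alpha$, while $x''$ has
index $-\rho^*/(1+\alpha)$ or vanishes. Unless these indices are equal, the
smaller sequence is $o(x)$, its term in (\ref{eqx}) tends to zero, and $x$ is
equivalent to the larger one. If the indices are equal, fix $\lambda,c>0$. The
left-hand side of (\ref{eqx}) at the point
$([\lambda n],c\lambda^{-\rho}x(n))$ is
\[
c^{-\alpha}(1-\vartheta_n)+c^{-1-\alpha}\vartheta_n+o(1).
\]
This is eventually less than 1 if $c>1$ and greater than 1 if $c<1$. Hence
$x([\lambda n])/x(n)\to\lambda^{-\rho}$.

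By the representation theorem there is $\tilde x\sim x$ with
$\tilde x(n+1)/\tilde x(n)=1-(\rho+o(1))/n$. Note that
$\rho/n=(1-\vartheta_n)G(x)$ and $V/x=\vartheta_nG(x)$. If $c>1$ and
$Q(n)\ge c\tilde x(n)$, then (\ref{rec}) and the monotonicity of $G$ give
\[
\frac{Q(n+1)}{Q(n)}-\frac{\tilde x(n+1)}{\tilde x(n)}
\le-G(x(n))\big[c^\alpha-1+\vartheta_n(1-c^{-1})+o(1)\big].
\]
If $c<1$ and $Q(n)\le c\tilde x(n)$, the opposite inequality holds. Either
$\alpha>0$ or $\vartheta_n\to1$, so the bracket is bounded away from zero and
has the sign of $c-1$. Also $G(x(n))\ge\rho/n$.

Thus, for some $\delta=\delta(c)>0$ and large $n$, the ratio $Q/\tilde x$ is
multiplied at step $n$ by at most $1-\delta/n$ while it is above $c>1$, and by
at least $1+\delta/n$ while it is below $c<1$. The multipliers tend to 1, and
$\sum1/n=\infty$. Therefore $Q/\tilde x\to1$. The formula for
$\PP(\mathbf{Z}(n)\ne\mathbf{0})$ follows from Lemmas \ref{L_crit} and
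\ref{L_sub}, since Hypotheses M and R give $w_{1D}>0$ for some $D\in\cK_0$.
\hfill$\square$

\section{Properties of the limiting processes\label{Sec3}}

Hypothesis R is assumed in this section.

\begin{lemma}\label{L_tau}
Let $C\in\cK_0$. Then $\tau_C(n)$ is regularly varying with index $\gamma_C$,
tends to infinity, is $O(n)$, and is of the same order as $1/G(x_C(n))$.
Further,
\begin{equation}\label{pCC}
p_{CC}(n)=\frac{\alpha_C+\gamma_C\tau_C(n)/n}{1+\alpha_C}.
\end{equation}
For all $D\in\cK_0$ and $\varepsilon>0$ we have $p_{CD}(r)-p_{CD}(n)\to0$
uniformly in $r\in[\varepsilon n,n]$.
\end{lemma}

\textbf{Proof.} The sequence $G(x(n))$ tends to zero and is regularly varying
with index $-\gamma$. By (\ref{system}),
\[
1/\tau=(1+\alpha)G(x)-\rho/n\ge\alpha G(x)\ge\gamma/n.
\]
The equality gives (\ref{pCC}). If $\gamma<1$, it also gives
$1/\tau\sim(1+\alpha)G(x)$. If $\gamma=1$, then $\alpha>0$, $\tau\le n$, and
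$\lambda/\tau([\lambda n])-1/\tau(n)=o(G(x(n)))=o(1/\tau(n))$ for $\lambda>0$.
This proves the claims about $\tau$. Each $p_{CD}(n)$ is now either zero, or
bounded and regularly varying. So it tends to zero or is slowly varying, and
the last claim follows. \hfill$\square$

\smallskip
We realize $\cY_n$ as follows. Take the Galton-Watson tree $\cG_n$ with the
probabilities $p_{0D}(n)$, $p_{CD}(n)$, and the independent variables
$E_\sigma$. Define the end time $\hat T_\sigma$ of a class $C$ vertex with
parent $\sigma-$ by
\begin{equation}\label{clock}
\int_{\hat T_{\sigma-}}^{\hat T_\sigma}(1-m/n)^{-\gamma_C}\,dm
=\tau_C(n)E_\sigma,
\end{equation}
with lower limit 0 for the root. If there is no solution below $n$, put
$\hat T_\sigma=n$ and discard the descendants of $\sigma$. Under (\ref{L}) we
also arrange that, for every $k$, the trees $\cG_n$ and $\cG$ coincide on
$\cU_k$ w.h.p. Let $\ell_n(m)=-n\log(1-m/n)$, and write $\sigma'\preceq\sigma$
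if $\sigma'$ is $\sigma$ or one of its ancestors.

\begin{lemma}\label{L_time}
Fix a label $\sigma$. On the event $\sigma\in\cG_n$, w.h.p.\ $\sigma$ is not
discarded, and
\[
\ell_n(\hat T_\sigma)\Big/\sum_{\sigma'\preceq\sigma}
\tau_{C_{\sigma'}}(n)E_{\sigma'}\to1\quad\text{in probability.}
\]
In particular, $\lim_{\varepsilon\downarrow0}\limsup_{n}
\PP(\sigma\in\cY_n,\ \hat T_\sigma>(1-\varepsilon)n)=0$.
\end{lemma}

\textbf{Proof.} There are finitely many possible sequences of classes along the
ancestral line of $\sigma$. Fix one, fix the values $E_{\sigma'}>0$, and use
induction along the line. Since all $\tau_C$ are $O(n)$, the induction
hypothesis keeps $\hat T_{\sigma-}/n$ away from 1.

If $\gamma_C=1$, then (\ref{clock}) says that
$\ell_n(\hat T_\sigma)-\ell_n(\hat T_{\sigma-})=\tau_CE_\sigma$. If
$\gamma_C<1$, the lifetime is at most $\tau_CE_\sigma=o(n)$, so
$\hat T_\sigma/n$ stays away from 1. Comparing $\ell_n'(m)=(1-m/n)^{-1}$ with
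the integrand in (\ref{clock}), we get
\[
\ell_n(\hat T_\sigma)-\ell_n(\hat T_{\sigma-})
=\tau_CE_\sigma\big(1+O(\hat T_\sigma/n)\big)=\tau_CE_\sigma+o(\hat T_\sigma).
\]
It remains to note that $\hat T_\sigma\le\ell_n(\hat T_\sigma)$.
\hfill$\square$

\begin{lemma}\label{L_fin}
1) In both cases of Theorem \ref{T_micro}, almost surely only finitely many
vertices are born in $\mathbf{U}_\nu$ by any finite time.

2) For each $\varepsilon\in(0,1)$, the numbers of particles of $\cY_n$ born
before $(1-\varepsilon)n$ form a tight sequence.
\end{lemma}

\textbf{Proof.} 1) The graph of classes has no cycles, so it suffices to
consider the class $C$ descendants of one class $C$ vertex. If $\alpha_C=0$,
there are none, since $p_{CC}=0$. Let $\alpha_C>0$. If $\nu_C<\infty$, they
form a Markov branching process with finite offspring mean, which does not
explode. If $\nu_C=\infty$, then $\tau_C=o(n)$, and (\ref{pCC}) gives
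$p_{CC}f'_{\alpha_C}(1)=1$. The descendants then form a nondegenerate critical
Galton-Watson tree, which is finite.

2) Every subsequence has a further one along which (\ref{L}) holds and
$n/\tau_C(n)\to\nu_C$ for all $C$. Take $y>-\log\varepsilon$. By 1) and Lemma
\ref{L_time}, w.h.p.\ all vertices alive in $\mathbf{U}_\nu$ at time $y$ have
$\hat T_\sigma>(1-\varepsilon)n$. The number in question is then at most the
number of vertices born in $\mathbf{U}_\nu$ by time $y$. \hfill$\square$

\section{Coupling of one segment\label{Sec4}}

Only Hypothesis M is used here. We refer to time $n-r$ as \emph{distance} $r$.
In the reduced tree, the children of a type $i$ particle at distance $r$ are
distributed as the marked children for $\mathbf{y}=\mathbf{q}(r-1)$,
conditioned on there being at least one. Given their types, their subtrees are
independent reduced trees.

Fix $k\ge2$ and $C\in\cK$. We assign to a class $C$ node one of finitely many
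\emph{outcomes} $e$:
\begin{itemize}
\item $e=\min(l,k)$ if it has $l\ge2$ children, all of class $C$;
\item $e=[j]$ if it has a single child, of type $j\notin C$;
\item $e=*$ otherwise.
\end{itemize}
Let $\epsilon_r(i,e)$ be the probability that a particle of type $i\in C$ at
distance $r$ is a node with outcome $e$. Define $\bar\epsilon_r(i,*)=0$ and,
for $2\le e\le k$ and $j\notin C$,
\[
\bar\epsilon_r(i,e)=\frac{\PP(\min(\xi_i(Q(r)\mathbf{u}^C),k)=e)}{u_iQ(r)},
\qquad\bar\epsilon_r(i,[j])=\frac{m_{ij}\bar q_j(r)}{u_iQ(r)}.
\]
Put $\lambda_r(e)=\sum_{i\in C}u_iv_i\bar\epsilon_r(i,e)$. Then
$\sum_e\lambda_r(e)=\kappa(r)$, so $\bar\epsilon_r(i,e)=O(\kappa(r))$.

We may regard a class $C$ particle of $\cX_n$ as dying with outcome $e$ at rate
$\lambda_r(e)$, the outcome $[j]$ being followed by the choice of class $D$
with probability $w_{jD}Q_D(r)/\bar q_j(r)$. Summing over $j$ recovers the
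rates (\ref{rates}).

\begin{lemma}\label{L_seg}
For each $\delta>0$ there is $L$ such that the following holds for all large
$r$ and all $i\in C$. A segment having a type $i$ particle at distance $r$ and
a class $C$ particle of $\cX_n$ alive at distance $r$ can be coupled so that,
with probability at least $1-\delta$, their outcomes coincide and their end
times differ by at most $L$.
\end{lemma}

\textbf{Proof.} For each fixed $l\ge0$, as $s\to\infty$,
\begin{equation}\label{freeze}
\epsilon_{s-l}(i,e)=\bar\epsilon_s(i,e)+o(\kappa(s)),\qquad
\lambda_{s-l}(e)=\lambda_s(e)+o(\kappa(s)).
\end{equation}
For $e=[j]$ and $e=*$ this follows from (\ref{one}), (\ref{two}), Lemmas
\ref{L_crit} and \ref{L_sub}, and $\theta^s=o(B_2)$. For the other outcomes,
the estimate for $e=*$ allows us to ignore the children outside $C$. Lemma
\ref{L_crit} and (\ref{thin}) then apply to the probabilities of at least
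$2,...,k$ marks within $C$, and we take differences.

By (\ref{one}) and Lemma \ref{L_crit}, the probability that a segment continues
from type $i$ at distance $s$ to type $j\in C$ tends to
$\Pi_{ij}=m_{ij}u_j/u_i$. The matrix $\Pi$ is stochastic and irreducible, with
stationary law $(u_jv_j)$. Given $\delta'>0$, choose $L$ such that
\[
\sum_{j\in C}\Big|\frac1L\sum_{l=0}^{L-1}(\Pi^l)_{ij}-u_jv_j\Big|\le\delta'
\qquad\text{for all }i\in C.
\]
This does not require aperiodicity.

Split the distances into blocks $(s-L,s]$, $s=r,r-L,...$. Given that the
segment reaches distance $s$ with type $i$, it ends in this block with outcome
$e$ with probability
\[
\sum_{l=0}^{L-1}\sum_{j\in C}\big((\Pi^l)_{ij}+o(1)\big)\epsilon_{s-l}(j,e)
=L\lambda_s(e)+\big(O(\delta')+o(1)\big)L\kappa(s).
\]
The constant in $O(\delta')$ does not depend on $L$. For the particle of
$\cX_n$ the corresponding probability is $L\lambda_s(e)+o(\kappa(s))$, by
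(\ref{freeze}) and $\kappa\to0$.

As long as both are alive, use in each block a maximal coupling of the two
results, where a result is either survival or an outcome. There are a constant
$c$, independent of $\delta'$, and a number $R$ such that for $s\ge R$ the
conditional probability of disagreement is at most $c\delta'$ times the
conditional probability that the particle of $\cX_n$ dies in the block. That
particle dies only once. So the total probability of a disagreement in these
blocks is at most $c\delta'$. The probability that the particle survives all of
them tends to zero as $r\to\infty$, because $\sum\kappa(s)=\infty$. Taking
$\delta'=\delta/(2c)$ completes the proof. \hfill$\square$

\section{Coupling of the trees\label{Sec5}}

\textbf{Proof of Theorem \ref{T_gen}.} We may take $k\ge2$. Lemmas \ref{L_crit}
and \ref{L_rec} give two facts about $\cX_n$.

(a) All particles with labels in $\cU_k$ end at distances tending to infinity
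in probability. This follows from $\sum\kappa_C(r)=\infty$ by induction on the
length of the label.

(b) Shifting a large starting distance by a bounded amount changes the law of
the end time and outcome of a particle by $o(1)$ in total variation, since
$\kappa_C\to0$. A bounded shift also changes $w_{jD}Q_D(r)/\bar q_j(r)$ by
$o(1)$.

Fix $\delta>0$ and treat the labels of $\cU_k$ one at a time, parents first.
Suppose that the parent of $\sigma$ has the same class $C$ and the same outcome
in both trees, and that its end times differ by at most a constant. Then
$\sigma$ is in both trees or in neither. Suppose it is in both.

If the outcome is a number, or is $[j]$ with $j\in K$, the classes of $\sigma$
already coincide. If it is $[j]$ with $j\in S$, then $\bar q_j\not\equiv0$. By
Lemma \ref{L_sub}, (a) and (b), outside an event of probability $\delta+o(1)$
we can make the classes coincide, with the subcritical part of the segment
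bounded by a constant. The root is treated in the same way with $j=1$.

The first critical particle of the segment is now within a bounded time of the
birth of $\sigma$ in $\cX_n$. By Lemma \ref{L_seg}, (a) and (b), outside an
event of probability $\delta+o(1)$ the outcomes of $\sigma$ coincide and its
end times differ by at most a constant. By the branching property these steps
preserve the laws of both trees. After a failure, and outside $\cU_k$, we
complete the trees according to their conditional laws.

We obtain a constant $L(\delta,k)$ such that the trees $L(\delta,k)$-agree on
$\cU_k$ with probability at least $1-2\delta|\cU_k|-o(1)$. Since
$\omega_n\to\infty$, it remains to let $\delta=\delta_n\to0$ slowly enough.
\hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{T_main}.} We first couple $\cX_n$ with $\cY_n$.
By Theorem \ref{T_surv}, the laws of their root classes differ by $o(1)$. Fix
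$k\geq 2$, $\varepsilon>0$ and $C\in\cK_0$. By Theorem \ref{T_surv},
(\ref{coef}) and Lemma \ref{L_tau}, the rates in $\cX_n$ of splitting into $l$
particles, of splitting at all, and of moving to $D$ are, respectively,
\[
\frac{p_{CC}(r)f_{\alpha_C,l}+o(1)}{\tau_C(r)},\qquad
\frac{p_{CC}(r)+o(1)}{\tau_C(r)},\qquad\frac{p_{CD}(r)+o(1)}{\tau_C(r)},
\]
where $p_{CD}=0$ for $D\notin\cK_0$. Uniformly in $r\in[\varepsilon n,n]$ we
have $p_{CD}(r)=p_{CD}(n)+o(1)$ and $\tau_C(r)\sim(r/n)^{\gamma_C}\tau_C(n)$.

Count all splittings into $k$ or more particles as one event. On
$[0,(1-\varepsilon)n]$, the sum of the absolute differences between the rates
of the two processes is then uniformly $o(1)$ times the death rate in $\cY_n$.
Drive two class $C$ particles born at the same moment by a common Poisson
process. They behave differently before $(1-\varepsilon)n$ with probability
$o(1)$. Apply this to the finitely many labels of $\cU_k$, and let
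$\varepsilon\to0$ slowly. By Lemma \ref{L_time}, $\cX_n$ and $\cY_n$ then
coincide on $\cU_k$ w.h.p.

We may assume $\omega_n=o(n)$. By Theorem \ref{T_gen} and a diagonal argument,
there are $k_n\to\infty$ and couplings under which $\cS_n$ and $\cY_n$
$\omega_n$-agree on $\cU_{k_n}$ w.h.p. By Lemma \ref{L_fin}, w.h.p.\ all
particles of $\cY_n$ born before $(1-\varepsilon/2)n$ have labels in
$\cU_{k_n-1}$.

On these two events, suppose that a segment born before $(1-\varepsilon)n$ has
a label outside $\cU_{k_n-1}$. Take the shortest prefix of this label outside
$\cU_{k_n-1}$ and replace its last letter $l$ by $\min(l,k_n)$. This gives a
segment born before $(1-\varepsilon)n$ with a label in
$\cU_{k_n}\setminus\cU_{k_n-1}$. By agreement, the same label is born in
$\cY_n$ before $(1-\varepsilon/2)n$, a contradiction. So all labels in the
statement lie in $\cU_{k_n}$. \hfill$\square$

\section{Passage to the limit\label{Sec6}}

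Assume (\ref{L}), and take finitely many pairs $(\Lambda_n,l_n)$ as in Theorem
\ref{T_micro}. Choose $\omega_n\to\infty$ with $\omega_n=o(l_n\Lambda_n)$ for
each pair. Combine the coupling of Theorem \ref{T_main} with the construction
of Section \ref{Sec3}, and let $T_\sigma$ be the end time of the segment
$\sigma$.

For a given pair put
$T^*_\sigma=\sum_{\sigma'\preceq\sigma}E_{\sigma'}/\nu_{C_{\sigma'}}$. If
$\Lambda_n=n$, replace this value by $1-e^{-T^*_\sigma}$. Thus $T_\sigma^*$ is
the end time of $\sigma$ in the limiting process. By Lemma \ref{L_time}, on the
event $\sigma\in\cG$ we have, in probability,
\begin{equation}\label{times}
T_\sigma/\Lambda_n\to T^*_\sigma,\qquad\text{and}\qquad
T_\sigma/(l_n\Lambda_n)\to0\ \text{ if }T^*_\sigma=0.
\end{equation}

\begin{lemma}\label{L_gen}
Fix $y\ge0$, with $y<1$ if $\Lambda_n=n$. W.h.p., generation
$[(y+l_n)\Lambda_n]$ of the reduced tree meets exactly those segments $\sigma$
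whose labels are alive in the limiting process at time $y$, and it meets each
of them in a particle of class $C_\sigma$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{L_fin}, the vertices born by time $y$ form a
finite subtree of $\cG$. W.h.p.\ these labels have the same classes and numbers
of children in $\cS_n$, and their segments have at most $\omega_n$ subcritical
particles. If $y>0$, then almost surely no $T^*_\sigma$ equals $y$. By
(\ref{times}), w.h.p.\ every vertex of the subtree satisfies
$T_\sigma+\omega_n+2<(y+l_n)\Lambda_n$ if $T^*_\sigma\le y$, and
$T_\sigma>(y+l_n)\Lambda_n$ if $T^*_\sigma>y$. The lemma follows.
\hfill$\square$

\subsection{Macroscopic view}

\textbf{Proof of Theorem \ref{T_macro}.} For $t\in[0,1)$ take
$\Lambda_n=n^tg_n\log n$ and $l_n=1/\log n$. Then $\nu_C=\infty$ if
$\gamma_C\le t$, and $\nu_C=0$ otherwise, so
$\mathbf{U}_\nu(0)=\mathbf{R}(t)$. Lemma \ref{L_gen} with $y=0$, applied to
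finitely many values of $t$, proves 1).

If $\gamma\le t<\gamma'$, the vectors $\nu$ for $\gamma$ and for $t$ coincide.
So w.h.p.\ the generations $[n^\gamma g_n]$ and $[n^tg_n]$ meet the critical
parts of the same segments. The prelimit process is then equal to
$\mathbf{R}(\gamma)$ on all of $[\gamma,t]$, which proves 2). \hfill$\square$

\subsection{Microscopic view}

\textbf{Proof of Theorem \ref{T_micro}.} By Lemma \ref{L_gen}, the prelimit and
limit processes are equal w.h.p.\ at each fixed time. All scales, including
those used for Theorem \ref{T_macro}, are treated on one probability space.
This proves the joint convergence of finite-dimensional distributions.

Under the two extra conditions, every vertex ending at a positive finite time
has $0<\nu_{C_\sigma}<\infty$. These end times are therefore almost surely
distinct. Also, all particles of a segment have the same class. Fix an
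admissible $y>0$. By (\ref{times}) and Lemma \ref{L_gen}, w.h.p.\ the two paths
on $[0,y]$ are step functions with the same successive values, and the
differences of their jump times tend to zero in probability. So their Skorokhod
distance tends to zero in probability. \hfill$\square$

\section{Proofs of Theorems \protect\ref{T_mrca} and
\protect\ref{T_conv}\label{Sec7}}

\textbf{Proof of Theorem \ref{T_mrca}.} The MRCA is the last particle of the
first segment in the sequence $\varnothing,1,11,...$ that has two or more
children. In $\cG_n$ the classes along this sequence, up to the first such
vertex, form the chain $C_1,...,C_J$, and $J\le N$. Apply Theorem \ref{T_main}
with $k=N+1$ and $\omega_n=o(\min_C\tau_C(n))$. Then w.h.p.\ $\zeta_n=C_J$ and
$|\beta_n-\hat T_\sigma|\le\omega_n$, where $\sigma$ is that vertex. By Lemma
\ref{L_time}, $\ell_n'$ is bounded in probability between these two times, and
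the same lemma gives the asserted limit. \hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{T_conv}.} Extend sequences to real arguments by
$\phi(s)=\phi(\lceil s\rceil)$, setting them to zero where the rates
(\ref{rates}) were set to zero. Put
\[
\cI_r[\phi]=\int_0^r\phi(s)\exp\Big\{-\int_s^r\kappa\Big\}\,ds.
\]
Since $\sum\kappa(r)=\infty$, we have $\cI_r[\phi]\to0$ whenever
$\phi=o(\kappa)$. By Theorem \ref{T_gen}, for $k\geq2$,
\begin{equation}\label{aver}
\PP_n(\chi_n=k)=\cI_n[P_k/Q]+o(1),\qquad\PP_n(\chi_n\ge k)=\cI_n[B_k/Q]+o(1).
\end{equation}
Let $A_k=B_k/\psi\le A$, so that $A_2=A$. Regard these as functions of
$z=-\log t$. By (\ref{ident}),
\begin{equation}\label{dA}
\frac{dA_k}{dz}=\frac{(1+A)B_k-kP_k}{B_2}\,A.
\end{equation}
The fraction is bounded. Since $\Delta z\to0$, Lemma \ref{L_psi} gives, along
$t=Q(r)$,
\begin{equation}\label{DA}
\Delta A_k=\Big(\frac{(1+A)B_k-kP_k}{B_2}+o(1)\Big)A\,\Delta z.
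\end{equation}

\textbf{Proof of 1).} If $\alpha>0$, then $P_k/B_2\to f_{\alpha,k}$ by
(\ref{coef}), and (\ref{aver}) gives the claim.

If $\alpha=0$, then $A\to0$, and (\ref{dz}) and (\ref{DA}) yield
\[
\Delta A_k=(B_k-kP_k)/Q+o(\kappa).
\]
As $A_k\to0$, the step function $\Delta A_k$ has a primitive $F$ tending to
zero. Integration by parts gives
$\cI_n[\Delta A_k]=F(n)-\cI_n[\kappa F]+o(1)\to0$. By (\ref{aver}),
\[
\PP_n(\chi_n\ge k)-k\,\PP_n(\chi_n=k)\to0,\qquad k\ge2.
\]
Induction on $k$ now gives $\PP_n(\chi_n=k)=\PP_n(\chi_n\ge2)/(k(k-1))+o(1)$,
and $1/(k(k-1))=f_{0,k}$.

\smallskip
\textbf{Proof of 2).} It suffices to show that $A(t)$ has a limit as
$t\downarrow0$, and that this limit is zero if $\pi=0$. Regular variation then
follows from (\ref{ident}). For $\pi>0$ the index is identified by 1), since
$f_{\alpha,2}=(1+\alpha)/2$.

Put $H=2P_2/B_2=2(1-B_3/B_2)\in[0,2]$. By (\ref{ident}) and (\ref{dA}),
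\begin{equation}\label{dH}
\Big|\frac{dH}{dz}\Big|\le6,\qquad\frac{d\log A}{dz}=1+A-H.
\end{equation}
By (\ref{dz}) and (\ref{DA}), for large $r$,
\begin{equation}\label{bounds}
|\Delta A|\le3\kappa,\qquad A\,\Delta z\le(1+o(1))\kappa,\qquad b\ge A\kappa/3.
\end{equation}

The function $W(r)=\cI_r[b]\in[0,1]$ satisfies $W'=b-\kappa W$ almost
everywhere. So $W'\to0$, and $W(r)\to\pi$ along real $r$ by (\ref{aver}). For
$h>0$ define $r_h$ by $\int_r^{r_h}\kappa=h$. Integrating the equation for $W$,
and the analogous one for $\cI_r[Hb]=2\cI_r[P_2/Q]$, we find
\begin{equation}\label{window}
\int_r^{r_h}b\to\pi h,\qquad\int_r^{r_h}Hb\to2\pi_2h,\qquad r\to\infty.
\end{equation}

Fix $\delta>0$ and $h<\delta/7$. Suppose that $r\to\infty$ along integers with
$A(Q(r))\ge\delta$. By (\ref{bounds}), eventually $A\ge\delta/2$ on $[r,r_h]$,
and $z$ varies there by at most $3h/\delta$. The last inequality in
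(\ref{bounds}) and (\ref{window}) give $\pi\ge\delta/6$. Hence $A\to0$ if
$\pi=0$; here and below we pass from the points $z(r)$ to all real $z$ using
(\ref{dH}) and $\Delta z\to0$.

Let $\pi>0$ and $\alpha=2\pi_2/\pi-1$. By (\ref{dH}), $H$ varies on $[r,r_h]$
by at most $18h/\delta$. So (\ref{window}) gives
$|H(Q(r))-1-\alpha|\le18h/\delta+o(1)$. Letting $h\downarrow0$, we conclude
that for every $\delta>0$
\begin{equation}\label{ode}
\frac{d\log A}{dz}=A-\alpha+o(1)\quad\text{as }z\to\infty
\text{ within the set }\{A\ge\delta\}.
\end{equation}
If $A\ge\max(\alpha,0)+\delta$ at a sufficiently large $z$, then (\ref{ode})
forces $A$ to grow exponentially from there on, which contradicts $A\le1$. So
$\limsup A\le\max(\alpha,0)$, and $A$ converges unless $\liminf A<\alpha$.

In the remaining case take any small $\delta>0$ with $\liminf A<\alpha-\delta$.
For large $z$, the function $\log A$ decreases at rate at least $\delta/2$
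while $\delta\le A\le\alpha-\delta$. Hence $A$ eventually falls to $\delta$ and
never exceeds this level again. Thus $A\to0$. In every case $A$ has a limit,
and the theorem is proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels, \emph{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{DL} T. Duquesne, J.-F. Le Gall, Random trees, L\'evy processes and
spatial branching processes, \emph{Ast\'erisque} \textbf{281} (2002).

\bibitem{FS} K. Fleischmann, R. Siegmund-Schultze, The structure of reduced
critical Galton-Watson processes, \emph{Math. Nachr.} \textbf{79} (1977),
233--241.

\bibitem{FN} J. Foster, P. Ney, Decomposable critical multi-type branching
processes, \emph{Sankhy\=a Ser. A} \textbf{38} (1976).

\bibitem{FN2} J. Foster, P. Ney, Limit laws for decomposable critical branching
processes, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{46} (1978).

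\bibitem{GH} M.I. Goldstein, F.M. Hoppe, Critical multitype branching processes
with infinite variance, \emph{J. Math. Anal. Appl.} \textbf{65} (1978).

\bibitem{LS} A.N. Lager{\aa}s, S. Sagitov, Reduced branching processes with
very heavy tails, \emph{J. Appl. Probab.} \textbf{45} (2008); arXiv:0710.2755.

\bibitem{Og} Y. Ogura, Asymptotic behavior of multitype Galton-Watson
processes, \emph{J. Math. Kyoto Univ.} \textbf{15} (1975).

\bibitem{Po} A.K. Polin, Limit theorems for decomposable critical branching
processes, \emph{Math. USSR-Sb.} \textbf{29} (1976), 377--392.

\bibitem{Sl} R.S. Slack, A branching process with mean one and possibly
infinite variance, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{9} (1968).

\bibitem{Sl72} R.S. Slack, Further notes on branching processes with mean 1,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{25} (1972).

\bibitem{SV} C. Smadi, V.A. Vatutin, Reduced two-type decomposable critical
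branching processes with possibly infinite variance, \emph{Markov Process.
Related Fields} \textbf{22} (2016), 311--358; arXiv:1508.06653.

\bibitem{Su} S. Sugitani, On the limit distributions of decomposable
Galton-Watson processes with the Perron-Frobenius root 1, \emph{Osaka J. Math.}
\textbf{18} (1981), 175--224.

\bibitem{V77} V.A. Vatutin, Limit theorems for critical Markov branching
processes with several types of particles and infinite second moments,
\emph{Math. USSR-Sb.} \textbf{32} (1977).

\bibitem{V} V.A. Vatutin, Macroscopic and microscopic structures of the family
tree for decomposable critical branching processes, arXiv:1402.6819. See also:
The structure of decomposable reduced branching processes. I, II, \emph{Theory
Probab. Appl.} \textbf{59} (2015), 641--662, and \textbf{60} (2016), 103--119.

\bibitem{VS} V.A. Vatutin, S.M. Sagitov, A decomposable critical branching
process with two types of particles, \emph{Trudy Mat. Inst. Steklov.}
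\textbf{177} (1986), 3--20.

\bibitem{Yak} A.L. Yakymiv, Reduced branching processes, \emph{Theory Probab.
Appl.} \textbf{25} (1980).

\bibitem{Zub} A.M. Zubkov, Limit distributions of the distance to the nearest
common ancestor, \emph{Theory Probab. Appl.} \textbf{20} (1975).

\bibitem{Z82} A.M. Zubkov, The limit behaviour of decomposable critical
branching processes with two types of particles, \emph{Theory Probab. Appl.}
\textbf{27} (1982).

\end{thebibliography}

\end{document}
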